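\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sca}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The spectral gap for endomorphisms of $\P^k$]{The spectral gap for endomorphisms of $\P^k$:\\ a proof by lifting paths}
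\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi and Dinh proved that the transfer operator of a generic endomorphism of $\P^k$ of degree $d$, with a regular weight of oscillation less than $\log d$, has a spectral gap on a space containing the $\gamma$-H\"older functions. We give a short self-contained proof of their theorem, uniform constants included, which uses neither currents nor interpolation. Our norm is a H\"older norm along paths, the size of a path being measured by the diameters of all its lifts. This size is contracted on average by construction, and a length-area argument shows that nearby generic points are joined by paths of small size.

For weights close to zero, the limiting rate of contraction improves from $d^{-\gamma/(2\gamma+2)}$ to $d^{-\gamma/2}$, which is optimal for Latt\`es maps.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
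\tableofcontents

\noindent{\bf Notation.}
Lengths and areas in $\P^k=\P^k(\C)$ refer to the Fubini-Study metric for which lines have area $\pi$. Distances and diameters refer to the chordal distance
$\dist([u],[v]):=\norm{u\wedge v}/(\norm u\norm v)$.
This is the sine of the geodesic distance, so the two distances are comparable and $\diam\P^k=1$. We put $\log^\star r:=1+|\log r|$.

Functions on $\P^k$ are real-valued and continuous, and $\one$ is the constant function $1$. We write $\sca{\nu,g}$ for the integral of $g$ against a measure $\nu$, and $\Omega(g):=\max g-\min g$. For $q>0$ and $0<\gamma\le1$,
\[
\norm g_{\log^q}:=\sup_{x\ne y}|g(x)-g(y)|\,(\log^\star\dist(x,y))^q,
\qquad
\norm g_{\Cc^\gamma}:=\norm g_\infty+\sup_{x\neq y}\frac{|g(x)-g(y)|}{\dist(x,y)^\gamma}.
\]
Norms may take the value $+\infty$. The sign $\lesssim$ hides a multiplicative constant.

\section{Introduction and results}\label{s:intro}

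Let $f$ be a holomorphic endomorphism of $\P^k$, $k\ge1$, of algebraic degree $d\ge2$. A continuous function $\phi$, called a \emph{weight}, defines the \emph{transfer operator}
\[
\Ll g(y):=\sum_{x\in f^{-1}(y)}e^{\phi(x)}g(x),
\]
where preimages are repeated according to multiplicity. This operator preserves continuous functions. We always impose the following condition on local degrees, which holds for generic $f$, see \cite{DS10}.

\medskip\noindent
{\bf (A)}\qquad The integers $\kappa_n:=\max_{a\in\P^k}\deg(f^n,a)$ satisfy $\kappa_n^{1/n}\to1$ as $n\to\infty$.

\medskip
Suppose that $\Omega(\phi)<\log d$ and that $\norm\phi_{\log^q}$ is finite for some $q>2$. Bianchi and Dinh showed in \cite{BD23} that there are a scaling ratio $\lam>0$, a continuous density $\rho>0$, and a conformal probability measure $m_\phi$ such that
\begin{equation}\label{e:conv}
\lam^{-n}\Ll^ng\longrightarrow\sca{m_\phi,g}\,\rho\quad\text{uniformly, for every continuous }g,
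\end{equation}
and that $\rho m_\phi$ is the only equilibrium state of $\phi$. Note that \eqref{e:conv} determines $\lam$, $\rho$, and $m_\phi$. In \cite{BD24} they upgraded this convergence to a spectral gap and deduced many limit theorems. For earlier results on H\"older weights, see \cite{DU91,Hay99} when $k=1$ and \cite{UZ13,SUZ14} in any dimension.

Our purpose is to give an elementary proof of the spectral gap, in the following form.

\begin{theorem}\label{t:gap}
Let $f$ satisfy {\bf (A)}, and let $q>0$ and $0<\gamma\le1$. There is an explicit norm $\norm\cdot_{\diamond_1}$, depending only on $f,\gamma,q$, such that
\begin{equation}\label{e:sandwich}
\norm\cdot_\infty+\norm\cdot_{\log^q}\lesssim\norm\cdot_{\diamond_1}\le\norm\cdot_{\Cc^\gamma}
\end{equation}
and with the following property. For all $A>0$ and $0<\Omega<\log d$ there are $c\geq1$ and $0<\beta<1$, depending only on $f,\gamma,q,A,\Omega$, such that for every weight with $\norm\phi_{\diamond_1}\le A$ and $\Omega(\phi)\le\Omega$:
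\begin{enumerate}
\item[(i)] there are $\lam$, $\rho$, $m_\phi$ satisfying \eqref{e:conv};
\item[(ii)] $\norm{\lam^{-n}\Ll^n}_{\diamond_1}\le c$ for all $n\geq0$, $\norm\rho_{\diamond_1}\le c$, and $\norm{1/\rho}_{\diamond_1}\le c$;
\item[(iii)] there is an explicit norm $\norm\cdot_{\diamond_2}$, depending also on $\phi$, with $c^{-1}\norm\cdot_{\diamond_1}\le\norm\cdot_{\diamond_2}\le c\norm\cdot_{\diamond_1}$ and
\[
\norm{\lam^{-1}\Ll g}_{\diamond_2}\le\beta\norm g_{\diamond_2}\quad\text{whenever }\sca{m_\phi,g}=0.
\]
\end{enumerate}
Finally, let $1<\delta<d^{\gamma/2}$. If $A$ is small enough, then {\rm(iii)} holds with $\beta=1/\delta$, for a suitable $\norm\cdot_{\diamond_2}$ and with $c$ depending also on $\delta$.
\end{theorem}

This contains the main result of Bianchi and Dinh, \cite[Th.\,1.2]{BD24}, where $q>2$ and $\delta<d^{\gamma/(2\gamma+2)}$; values $\delta\le1$ are already covered by (iii). The exponent $\gamma/2$ is optimal, see Remark \ref{r:sharp}. For $\phi=0$, it is the exponent in the equidistribution theorem of Dinh and Sibony \cite{DS10}. Our norm differs from that of \cite{BD24}. Both satisfy the inequalities \eqref{e:sandwich} up to constants, and we do not compare them further. Nor do we revisit the limit theorems.

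In \cite{BD24}, the norm comes at the end of a chain of semi-norms on currents and functions. Its study requires comparison principles for potentials, exponential integrability, and a regularity theorem for solutions of $i\partial u\wedge\overline\partial u\le dd^cv$. H\"older functions are then reached by interpolation, and the convergence \eqref{e:conv} is an input. We use none of these tools, and no result of \cite{BD23,BD24}.

The idea is to compare the fibers of $f^n$ over two points by lifting a path $\sigma$ that joins them. The preimage of a line has $d^{kn}$ sheets but area only $\pi d^{(k-1)n}$. So, for a well chosen $\sigma$, the mean squared diameter of the lifts is about $d^{-n}$ at most. We add up these means, with coefficients slightly smaller than $d^n$, to define a size $\ell(\sigma)$. Lifting shifts the series, and therefore contracts $\ell$ on average. When $\Omega(\phi)<\log d$, this contraction survives the weighting of the lifts. Jensen's inequality then replaces bounded distortion and gives the gap.

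Several ingredients have a history. Summing over all iterates so that the dynamics acts as a shift is the idea behind the dynamical norm of \cite[Sec.\,3.3]{BD24}, and our $\norm\cdot_{\diamond_2}$ is a variant of the norm in \cite[Sec.\,4.4]{BD24}. Controlling inverse branches by area goes back to Lyubich \cite{Lyu83} and Briend-Duval \cite{BrD01}, and the length-area method is classical \cite{Ahl73}. Condition {\bf (A)} enters through a \L ojasiewicz inequality, as in \cite{DS10,BD24}. Section \ref{s:gap} is a coupling argument in the tradition of Doeblin-Fortet \cite{DF37} and of the weak Harris theorem \cite{HMS11}. For transfer operators, the closest works are those of Kloeckner-Lopes-Stadlbauer \cite{KLS15} and Kloeckner \cite{Klo17,Klo20}; in \cite{Klo17}, backward contraction on average is a hypothesis on the map, and yields a gap for small weights. What we add is the construction of $\ell$, and the use of contraction on average for all weights with $\Omega(\phi)<\log d$.

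\medskip\noindent
{\bf Outline of the paper.}
Section \ref{s:prelim} contains all the complex geometry that we need. The norm $\norm\cdot_{\diamond_1}$ is built in Section \ref{s:norm}, and Theorem \ref{t:gap} is proved in Section \ref{s:gap}.

\section{Preliminaries and a length-area estimate}\label{s:prelim}

\subsection{Diameters of connected sets}
We begin by measuring how much $f^n$ can shrink a connected set. The following \L ojasiewicz inequality is well known, compare \cite[Sec.\,4]{DS10}.

\begin{lemma}\label{l:loj}
Let $F$ be an iterate of $f$ whose local degrees are at most $\kappa$. There is $C\geq1$ such that $\diam E\le C(\diam F(E))^{1/\kappa}$ for every connected set $E\subset\P^k$.
\end{lemma}

\begin{proof}
Every point is the center of a coordinate ball $V$ such that each component $U$ of $F^{-1}(V)$ is relatively compact in an affine chart and $F\colon U\to V$ is a ramified covering of degree at most $\kappa$. Choose finitely many such balls so that the concentric balls $V'$ of half radius cover $\P^k$. Since $\diam E\le1$, we may assume that $r:=\diam F(E)$ is smaller than a Lebesgue number of this cover. Then $F(E)$ lies in some $V'$, and $E$ lies in a single $U$.

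Let $\zeta$ be one of the affine coordinates on $U$. Counting multiplicities, put
\[
H(w,\xi):=\prod_{z\in U\cap F^{-1}(w)}(\xi-\zeta(z)).
\]
This is a monic polynomial in $\xi$ of degree at most $\kappa$. Its coefficients are holomorphic on $V$, hence Lipschitz on $V'$. Fix $w_0\in F(E)$. For $z\in E$ we have $H(F(z),\zeta(z))=0$, so $|H(w_0,\zeta(z))|\lesssim r$. Thus $\zeta(E)$ is covered by at most $\kappa$ discs of radius $O(r^{1/\kappa})$, centered at the roots of $H(w_0,\cdot)$. Being connected, $\zeta(E)$ has diameter $O(r^{1/\kappa})$.
\end{proof}

For $n\ge0$, define
\[
s_n:=\sup_E\frac{\log^\star\diam f^n(E)}{\log^\star\diam E}
\qquad\text{and}\qquad b_n:=(n+1)s_n,
\]
where $E$ runs over the connected subsets of $\P^k$ with more than one point. This class of sets is preserved by $f$, whose fibers are finite. Hence $s_{n+m}\le s_ns_m$. Taking $E=\P^k$ shows that $s_n\ge1$. By definition, every connected set $E$ satisfies
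\begin{equation}\label{e:shrink}
\diam E\le e\,(\diam f^n(E))^{1/s_n}.
\end{equation}

\begin{lemma}\label{l:bn}
The numbers $b_n$ are finite, $b_0=1$, $b_{n+m}\le b_nb_m$, and $b_n^{1/n}\to1$.
\end{lemma}

\begin{proof}
Fix $N\geq1$, and put $F:=f^N$ and $\kappa:=\max(2,\kappa_N)$. By Lemma \ref{l:loj}, there is $C'\ge0$ such that $\log^\star\diam F(E)\le\kappa\log^\star\diam E+C'$. As $\kappa\ge2$, it follows that
\[
\log^\star\diam F(E)+C'\le\kappa\,(\log^\star\diam E+C').
\]
Iterating, we get $s_{jN}\le(1+C')\kappa^j$ for all $j$. In particular, the case $N=1$ shows that every $s_n$ is finite. By submultiplicativity, $\limsup s_n^{1/n}\le\kappa^{1/N}$, and this bound tends to $1$ as $N\to\infty$ by {\bf (A)}. We conclude using $n+m+1\le(n+1)(m+1)$.
\end{proof}

\subsection{Paths and their lifts}\label{ss:paths}
Let $X$ be the set of points which are regular values of all the iterates of $f$. Its complement is a countable union of proper algebraic subsets, so $X$ is dense. Moreover, $f^{-1}(X)\subset X$.

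By a \emph{path} we mean a continuous map $\sigma$ from a compact interval to $X$. We denote by $\sigma_-$ and $\sigma_+$ its initial and final points, and by $\diam\sigma$ the diameter of its image. Since $f^n$ is a covering over its regular values, $\sigma$ has exactly $d^{kn}$ lifts by $f^n$, which are again paths. Let $f^{-n}(\sigma)$ be the set of these lifts. As $\tau$ runs over $f^{-n}(\sigma)$, the points $\tau_-$ enumerate $f^{-n}(\sigma_-)$ and the points $\tau_+$ enumerate $f^{-n}(\sigma_+)$. We set
\[
D_n(\sigma):=d^{-kn}\sum_{\tau\in f^{-n}(\sigma)}(\diam\tau)^2.
\]

Given distinct points $x,y\in X$, we now define a family of circular arcs from $x$ to $y$. Put $r:=\dist(x,y)$. Choose unit vectors $\hat x,\hat y\in\C^{k+1}$ above $x,y$ whose Hermitian product is real and non-negative. The map
\[
h(t+i\theta):=[\hat x+e^{t+i\theta}\hat y],\qquad t\in\mathbb R,\quad|\theta|<\pi/2,
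\]
is holomorphic and injective, with values in the line $L$ through $x$ and $y$. We have $\norm{\hat x\wedge\hat y}=r$ and $\norm{\hat x+e^{t+i\theta}\hat y}^2\ge1+e^{2t}$. Therefore
\begin{equation}\label{e:arcs}
\dist(h(t+i\theta),x)\le r\min(1,e^t)
\quad\text{and}\quad
\dist(h(t+i\theta),y)\le r\min(1,e^{-t}).
\end{equation}
So $\sigma_\theta(t):=h(t+i\theta)$, extended to $t\in[-\infty,+\infty]$, is an arc from $x$ to $y$ of diameter at most $2r$.

As $x\in X$, the line $L$ contains only finitely many critical values of each $f^n$. The arcs meet only at their endpoints. Hence $\sigma_\theta$ is a path for all but countably many $\theta$, and $\theta\mapsto D_n(\sigma_\theta)$ extends continuously to the complement of a finite set.

\subsection{The length-area estimate}
The next statement is the geometric core of the proof.

\begin{proposition}\label{p:area}
For every $p>0$ there is $C=C(f,p)$ such that, for all $x,y$ as above and $n\ge0$,
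\[
\int_{-\pi/2}^{\pi/2}D_n(\sigma_\theta)\,d\theta\le C\,d^{-n}\,b_n^{p+1}(\log^\star r)^{-p}.
\]
\end{proposition}

\begin{proof}
Put $\Lambda:=\log^\star r$ and $T:=b_n\log d$, so that $e^{-T/s_n}\le d^{-n}$.

\medskip\noindent
{\bf Case 1: $\Lambda>T$.}
By \eqref{e:shrink}, every $\tau\in f^{-n}(\sigma_\theta)$ has diameter at most $e(2r)^{1/s_n}\lesssim e^{-\Lambda/s_n}$. Hence
\[
D_n(\sigma_\theta)\lesssim e^{-2\Lambda/s_n}\le d^{-n}e^{-\Lambda/s_n}\lesssim d^{-n}(s_n/\Lambda)^p,
\]
which is enough.

\medskip\noindent
{\bf Case 2: $\Lambda\le T$.}
Since $1\lesssim(b_n/\Lambda)^p$, it suffices to bound the integral by a constant times $d^{-n}b_n$. Cut each $\tau\in f^{-n}(\sigma_\theta)$ at $t=\pm T$. By \eqref{e:arcs}, the images by $f^n$ of the two outer pieces have diameter at most $2e^{-T}$. By \eqref{e:shrink}, these pieces have diameter $O(d^{-n})$. The diameter of the middle piece is at most its length. So Cauchy-Schwarz's inequality gives
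\[
(\diam\tau)^2\lesssim d^{-2n}+T\int_{-T}^T\norm{\tau'(t)}^2dt.
\]
Locally, $\tau(t)=\psi(t+i\theta)$, where $\psi$ is the composition of $h$ with an inverse branch of $f^n$. As $\psi$ is holomorphic, $\norm{\tau'(t)}^2$ is its area Jacobian. Since $h$ is injective, we obtain
\[
\int_{-\pi/2}^{\pi/2}\sum_{\tau\in f^{-n}(\sigma_\theta)}\int_{-T}^T\norm{\tau'(t)}^2dt\,d\theta\le\operatorname{area}f^{-n}(L)\le\pi d^{(k-1)n}.
\]
The last inequality holds because the curve $f^{-n}(L)$ is cut out by $k-1$ equations of degree $d^n$. Its degree is thus at most $d^{(k-1)n}$ by B\'ezout's theorem, and its area is $\pi$ times its degree by Wirtinger's theorem. (When $k=1$, this curve is $\P^1$.) Altogether,
\[
\int_{-\pi/2}^{\pi/2}D_n(\sigma_\theta)\,d\theta\lesssim d^{-2n}+Td^{-n}\lesssim d^{-n}b_n.\qedhere
\]
\end{proof}

\section{A dynamical H\"older norm}\label{s:norm}

From now on, $q$ and $\gamma$ are fixed as in Theorem \ref{t:gap}. Put $p:=2q/\gamma$ and $a_n:=d^nb_n^{-p-3}$. By Lemma \ref{l:bn},
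\begin{equation}\label{e:an}
a_0=1,\qquad a_{n+m}\ge a_na_m,\qquad a_n^{1/n}\to d.
\end{equation}

\begin{definition}
The \emph{size} of a path $\sigma$ is
\[
\ell(\sigma):=\Big(\sum_{n\ge0}a_nD_n(\sigma)\Big)^{\gamma/2}\in[0,+\infty].
\]
For a continuous function $g$, let $[g]\in[0,+\infty]$ be the smallest constant such that
\[
|g(\sigma_+)-g(\sigma_-)|\le[g]\,\ell(\sigma)
\]
for all paths $\sigma$ of finite size. We set $\norm g_{\diamond_1}:=\norm g_\infty+[g]$.
\end{definition}

Reversing a path does not change its size. Apart from this, we will only use the following three properties of $\ell$.

\begin{lemma}\label{l:size}
There is a constant $C_0=C_0(f,\gamma,q)>0$ such that:
\begin{enumerate}
\item[(i)] $\ell(\sigma)\ge\dist(\sigma_-,\sigma_+)^\gamma$ for every path $\sigma$;
\item[(ii)] $d^{-km}\sum_{\tau\in f^{-m}(\sigma)}\ell(\tau)^{2/\gamma}\le a_m^{-1}\ell(\sigma)^{2/\gamma}$ for every path $\sigma$ and every $m\ge0$;
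\item[(iii)] distinct points $x,y\in X$ are joined by a path with $\ell(\sigma)\le C_0(\log^\star\dist(x,y))^{-q}\le C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), keep only the term $n=0$. The lifts of $\sigma$ by $f^{n+m}$ are the lifts by $f^n$ of its lifts by $f^m$. So the left side of (ii) equals $\sum_na_nD_{n+m}(\sigma)$, and (ii) follows from $a_n\le a_m^{-1}a_{n+m}$. Finally, with $r=\dist(x,y)$, Proposition \ref{p:area} gives
\[
\int_{-\pi/2}^{\pi/2}\ell(\sigma_\theta)^{2/\gamma}d\theta\le C(\log^\star r)^{-p}\sum_{n\ge0}b_n^{-2}.
\]
The series converges because $b_n\ge n+1$. Since $p\gamma/2=q$, one of the paths $\sigma_\theta$ satisfies (iii).
\end{proof}

Property (i) gives $\norm g_{\diamond_1}\le\norm g_{\Cc^\gamma}$. Property (iii) and the density of $X$ give
\begin{equation}\label{e:osc}
\Omega(g)\le\norm g_{\log^q}\le C_0[g].
\end{equation}
This proves \eqref{e:sandwich}. As for the usual H\"older norm, we have $\norm{g_1g_2}_{\diamond_1}\le\norm{g_1}_{\diamond_1}\norm{g_2}_{\diamond_1}$, and $[\,\cdot\,]$ is lower semicontinuous under uniform convergence. In particular, the functions of finite norm form a Banach algebra.

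\section{The spectral gap}\label{s:gap}

Fix $A>0$, $0<\Omega<\log d$, and a weight with $[\phi]\le A$ and $\Omega(\phi)\le\Omega$. Adding a constant to $\phi$ only multiplies $\Ll$ and $\lam$ by a common factor. So we can assume that $0\le\phi\le\Omega$. Define
\[
S_n\phi:=\sum_{j=0}^{n-1}\phi\circ f^j,\qquad u_n:=\Ll^n\one,\qquad M_n:=\max u_n,\qquad\eps_m:=\big(e^{m\Omega}/a_m\big)^{\gamma/2}.
\]
By \eqref{e:an}, we have $\eps_m^{1/m}\to(e^\Omega/d)^{\gamma/2}<1$. This allows us to introduce the constants
\[
B:=A\sum_{m\ge1}\eps_m,\qquad R:=e^{C_0B},\qquad K:=RB.
\]
These constants, and those hidden in $\lesssim$ below, do not depend on $\phi$.

\subsection{Weighted lifts and distortion}\label{ss:weighted}
Let $\sigma$ be a path of finite size from $x$ to $y$, and let $n\ge0$. We choose a lift $\tau\in f^{-n}(\sigma)$ at random, with probability
\[
P(\tau):=e^{S_n\phi(\tau_-)}/u_n(x),
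\]
and write $\Ex$ for the expectation. Put $\Delta(\tau):=S_n\phi(\tau_+)-S_n\phi(\tau_-)$.

\begin{lemma}\label{l:mean}
For $0\le j\le n$ we have
\[
\Ex\,\ell(f^j\circ\tau)\le\frac{M_n}{u_n(x)}\,\eps_{n-j}\,\ell(\sigma)
\qquad\text{and}\qquad
\Ex|\Delta|\le\frac{M_n}{u_n(x)}\,B\,\ell(\sigma).
\]
\end{lemma}

\begin{proof}
Put $m:=n-j$. As $\phi\ge0$, we have $u_m\ge d^{km}$, whence $M_n\geq u_n=\Ll^ju_m\ge d^{km}u_j$. So the probability that $f^j\circ\tau$ equals a given $\pi\in f^{-m}(\sigma)$ is
\[
\frac{e^{S_m\phi(\pi_-)}u_j(\pi_-)}{u_n(x)}\le\frac{M_n}{u_n(x)}\,e^{m\Omega}d^{-km}.
\]
By Lemma \ref{l:size}(ii),
\[
\Ex\big(\ell(f^j\circ\tau)^{2/\gamma}\big)\le\frac{M_n}{u_n(x)}\big(\eps_m\ell(\sigma)\big)^{2/\gamma}.
\]
The first estimate follows from Jensen's inequality, since $\gamma/2<1$ and $M_n/u_n(x)\ge1$. It implies the second one, because $|\Delta(\tau)|\le A\sum_{j=0}^{n-1}\ell(f^j\circ\tau)$.
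\end{proof}

The ratio $M_n/u_n(x)$ is not yet under control. However, it equals $1$ where $u_n$ is maximal, and this suffices to bound it everywhere.

\begin{lemma}\label{l:ratio}
For all $n\ge0$, we have $M_n\le R\min u_n$ and $[\log u_n]\le K$.
\end{lemma}

\begin{proof}
Observe that $u_n(y)/u_n(x)=\Ex\,e^\Delta$. By Jensen's inequality and Lemma \ref{l:mean},
\begin{equation}\label{e:jensen}
\log u_n(x)-\log u_n(y)\le\Ex|\Delta|\le\frac{M_n}{u_n(x)}\,B\,\ell(\sigma).
\end{equation}
Using Lemma \ref{l:size}(iii), we get $\log u_n(x)-\log u_n(y)\le C_0BM_n/u_n(x)$ for all $x,y\in X$. By continuity, this holds for all $x,y\in\P^k$. Choosing $x$ with $u_n(x)=M_n$ gives the first assertion. The right side of \eqref{e:jensen} is therefore at most $K\ell(\sigma)$. Applying this to $\sigma$ and to the reversed path gives the second assertion.
\end{proof}

\subsection{The coupling inequality}
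Let $g$ be a function with $[g]<\infty$, and put $g_n:=\Ll^ng/u_n$. The value $g_n(x)$ is an average of values of $g$, so $\norm{g_n}_\infty\le\norm g_\infty$.

\begin{lemma}\label{l:coupling}
For all $j,m\ge0$ and every path $\sigma$ of finite size from $x$ to $y$, we have
\[
|g_{j+m}(x)-g_{j+m}(y)|\le R\,\eps_m[g_j]\,\ell(\sigma)+\big(1-e^{-2K\ell(\sigma)}\big)\,\Omega(g_j).
\]
\end{lemma}

The case $j=0$ shows that all the $[g_n]$ are finite.

\begin{proof}
We use the notation of Section \ref{ss:weighted} with $n:=j+m$. Put $G:=g_j\circ f^j$. Then $\Ll^jG=g_ju_j=\Ll^jg$, so $\Ll^nG=\Ll^ng$. In other words,
\[
g_n(x)=\sum_\tau P(\tau)G(\tau_-)\quad\text{and}\quad g_n(y)=\sum_\tau P'(\tau)G(\tau_+),
\quad\text{where}\quad P'(\tau):=\frac{e^{S_n\phi(\tau_+)}}{u_n(y)}.
\]
Let $Q:=\min(P,P')$. We have $P'=Pe^\Delta u_n(x)/u_n(y)$, so Lemma \ref{l:ratio} gives $Q\ge Pe^{-|\Delta|-K\ell(\sigma)}$. Lemmas \ref{l:mean} and \ref{l:ratio} also give $\Ex|\Delta|\le K\ell(\sigma)$. By Jensen's inequality, we deduce that
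\[
\sum_\tau Q(\tau)\ge e^{-2K\ell(\sigma)}.
\]
Now write
\[
g_n(x)-g_n(y)=\sum_\tau Q(\tau)\big(G(\tau_-)-G(\tau_+)\big)+\Big(\sum_\tau(P-Q)(\tau)G(\tau_-)-\sum_\tau(P'-Q)(\tau)G(\tau_+)\Big).
\]
Since $Q\le P$, the first sum is at most $[g_j]\,\Ex\,\ell(f^j\circ\tau)\le R\eps_m[g_j]\ell(\sigma)$ in absolute value. The weights $P-Q$ and $P'-Q$ are non-negative and have the same total mass $1-\sum Q$. So the term in large parentheses is at most $(1-\sum Q)\,\Omega(g_j)$ in absolute value. The lemma follows.
\end{proof}

\begin{proposition}\label{p:decay}
There is $0<\beta<1$, depending only on $f,\gamma,q,A,\Omega$, such that $[g_n]\lesssim\beta^n[g]$ for all $g$ and $n$. Given $1<\delta<d^{\gamma/2}$, we can take $\beta=1/\delta$ if $A$ is small enough, the implicit constant then depending also on $\delta$.
\end{proposition}

\begin{proof}
We use Lemma \ref{l:coupling} twice. First, the inequality $1-e^{-t}\le t$ and \eqref{e:osc} give
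\begin{equation}\label{e:LY}
[g_{j+m}]\le R\eps_m[g_j]+2K\,\Omega(g_j)\le(R\eps_m+2KC_0)[g_j].
\end{equation}
Next, applying the lemma to the paths of Lemma \ref{l:size}(iii), we get
\begin{equation}\label{e:doeblin}
\Omega(g_{j+m})\le C_0R\eps_m[g_j]+(1-2\eta)\,\Omega(g_j),\qquad\text{where }\eta:=\tfrac12e^{-2KC_0}.
\end{equation}
Consider the semi-norm $\norm\cdot':=\Omega(\cdot)+\frac\eta{2K}[\,\cdot\,]$, which is equivalent to $[\,\cdot\,]$ by \eqref{e:osc}. Since $\eps_m\to0$, we can fix $N\ge1$ with $(C_0+\frac\eta{2K})R\eps_N\le(1-\eta)\frac\eta{2K}$. Then \eqref{e:doeblin} and the first inequality in \eqref{e:LY} yield
\[
\norm{g_{j+N}}'\le(1-\eta)\,\Omega(g_j)+\Big(C_0+\frac\eta{2K}\Big)R\eps_N[g_j]\le(1-\eta)\norm{g_j}'.
\]
We iterate this, and use \eqref{e:LY} for the fewer than $N$ remaining steps. The first assertion follows with $\beta:=(1-\eta)^{1/N}$.

For the second assertion, fix $\Omega_0>0$ with $(e^{\Omega_0}/d)^{\gamma/2}<1/\delta$. By \eqref{e:osc}, we have $\Omega(\phi)\le C_0A$. So, when $A\le\Omega_0/C_0$, we can use $\Omega_0$ in place of $\Omega$ throughout this section. With this choice, fix $N\geq1$ such that $\eps_N<\delta^{-N}$. As $A\to0$, we have $R\to1$ and $K\to0$. Hence, for $A$ small enough, \eqref{e:LY} gives $[g_{j+N}]\le\delta^{-N}[g_j]$ for all $j$, and we conclude as before.
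\end{proof}

\subsection{Proof of Theorem \ref{t:gap}}
The inequalities \eqref{e:sandwich} were obtained in Section \ref{s:norm}. Let $\beta$ be either of the values given by Proposition \ref{p:decay}.

By the Schauder-Tychonoff theorem, the map $\nu\mapsto\Ll^*\nu/\sca{\nu,u_1}$ has a fixed point $m_\phi$ among probability measures. Thus $\Ll^*m_\phi=\lam m_\phi$ with $\lam>0$. The functions $v_n:=\lam^{-n}u_n$ satisfy $\sca{m_\phi,v_n}=1$. So Lemma \ref{l:ratio} gives
\begin{equation}\label{e:vn}
R^{-1}\le v_n\le R,\qquad\norm{v_n}_{\diamond_1}\le R(1+K),\qquad\norm{1/v_n}_{\diamond_1}\le R(1+K).
\end{equation}
Since $\lam^{-n}\Ll^ng=v_ng_n$, Proposition \ref{p:decay} implies that
\[
\norm{\lam^{-n}\Ll^ng}_{\diamond_1}\lesssim\norm{g_n}_\infty+[g_n]\lesssim\norm g_{\diamond_1}.
\]
This is the first bound in (ii). If moreover $\sca{m_\phi,g}=0$, then $\sca{m_\phi,v_ng_n}=0$. So $\min g_n\le0\le\max g_n$, and $\norm{g_n}_\infty\le\Omega(g_n)\le C_0[g_n]$. We obtain
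\begin{equation}\label{e:decay}
\norm{\lam^{-n}\Ll^ng}_{\diamond_1}\lesssim\beta^n\norm g_{\diamond_1}\qquad\text{whenever }\sca{m_\phi,g}=0.
\end{equation}

Apply \eqref{e:decay} to $g=v_1-\one$, for which $\lam^{-n}\Ll^ng=v_{n+1}-v_n$. We see that $v_n$ converges uniformly to a function $\rho$. It satisfies $\Ll\rho=\lam\rho$ and $\sca{m_\phi,\rho}=1$, and it inherits the bounds \eqref{e:vn}. This completes the proof of (ii).

For any $g$, put $c_g:=\sca{m_\phi,g}$. If $\norm g_{\diamond_1}$ is finite, then \eqref{e:decay} applied to $g-c_g\rho$ gives \eqref{e:conv}. Such functions are dense among continuous ones, and $\norm{\lam^{-n}\Ll^n}_\infty\le R$. So \eqref{e:conv} holds for all continuous $g$, which is (i). In particular, our $\lam,\rho,m_\phi$ are those of \cite{BD23} when $q>2$.

Finally, define
\[
\norm g_{\diamond_2}:=|c_g|+\sup_{n\ge0}\beta^{-n}\norm{\lam^{-n}\Ll^n(g-c_g\rho)}_{\diamond_1}.
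\]
By \eqref{e:decay} and (ii), we have $\norm g_{\diamond_2}\lesssim\norm g_{\diamond_1}$. Conversely, the term $n=0$ gives
\[
\norm g_{\diamond_1}\le|c_g|\,\norm\rho_{\diamond_1}+\norm{g-c_g\rho}_{\diamond_1}\lesssim\norm g_{\diamond_2}.
\]
If $c_g=0$, then $c_{\Ll g}=0$ as well, and
\[
\norm{\lam^{-1}\Ll g}_{\diamond_2}=\beta\sup_{n\ge1}\beta^{-n}\norm{\lam^{-n}\Ll^ng}_{\diamond_1}\le\beta\norm g_{\diamond_2}.
\]
This proves (iii), and also the last assertion of the theorem. \qed

\begin{remark}\label{r:sharp}
No choice of norms allows $\delta>d^{\gamma/2}$ for all $f$. Let $f$ be a Latt\`es map, that is, a quotient of an affine endomorphism of a complex torus by a finite ramified covering of $\P^k$. The $\kappa_n$ are bounded by the degree of this covering, so {\bf (A)} holds. For $\phi=0$, the measure $m_\phi$ is the image of the Haar measure, hence is absolutely continuous.

Fix $x\in\P^k$, and for each $n$ let $g:=\dist(\cdot,f^{-n}(x))^\gamma$. Then $\norm g_{\Cc^\gamma}\le2$ and $\Ll^ng(x)=0$. So \eqref{e:sandwich} and (iii) force $\sca{m_\phi,g}\lesssim\beta^n$. On the other hand, the balls of radius $td^{-n/2}$ centered on $f^{-n}(x)$ have total volume $O(t^{2k})$. For a small $t>0$ independent of $n$, their union has $m_\phi$-measure at most $1/2$. Hence $\sca{m_\phi,g}\ge\frac12t^\gamma d^{-n\gamma/2}$, and $\beta\ge d^{-\gamma/2}$.
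\end{remark}

\end{document}
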